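\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{tm}{Theorem}
\newtheorem{rem}[tm]{Remark}
\newtheorem{lm}[tm]{Lemma}
\newtheorem{prop}[tm]{Proposition}
\newtheorem{nota}[tm]{Notation}
\newcommand{\LL}{\mathcal L}
\newcommand{\KK}{\mathcal K}
\newcommand{\stir}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}
\title[Narayana numbers and Schur-Szeg\H{o} eigenpolynomials]
{Narayana numbers and Schur-Szeg\H{o} eigenpolynomials of all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For fixed $j$, the Narayana polynomial $N_j$ is known to be the limit as $n\to\infty$ of a polynomial $M_{j,n}$ obtained from an eigenvector of the Schur-Szeg\H{o} composition map in degree $n$. We let $j$ depend on $n$ and find the asymptotics of every coefficient of $M_{j,n}$ in the whole range $1\le j\le n-2$. The $m$-th coefficient, $m\le (j+1)/2$, is asymptotic to the corresponding Narayana number if and only if $j^2\log m=o(n)$. So the Narayana approximation holds for all coefficients exactly when $j=o(\sqrt{n/\log n})$. We also determine the asymptotic root-counting measure when $j/n\to\tau\in[0,1]$. It agrees with that of the Narayana polynomials only for $\tau=0$.
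\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Narayana numbers and polynomials}

The {\em Narayana numbers} and the {\em Narayana polynomials} are
\[
N_{j,m}=\frac1j\binom j{m-1}\binom jm,\qquad N_j(x)=\sum_{m=1}^jN_{j,m}x^m .
\]
They enumerate Dyck paths by their number of peaks. The {\em root-counting measure} of a polynomial of degree $j$ gives mass $1/j$ to each root. For $N_j$ these measures converge to the measure with density
\begin{equation}\label{rho0}
\rho_0(x)=\frac1{\pi(1-x)\sqrt{-x}},\qquad x<0,
\end{equation}
see the paper \cite{KS} of Kostov and Shapiro and its journal version \cite{KMS}.

\subsection{Schur-Szeg\H{o} composition and its eigenpolynomials}

The {\em Schur-Szeg\H{o} composition} in degree $n$ is the operation
$\sum p_ix^i*\sum q_ix^i=\sum p_iq_ix^i/\binom ni$. Put $K_a=(x+1)^{n-1}(x+a)$ and $K_\infty=(x+1)^{n-1}$. A monic polynomial of degree $n$ with a root at $-1$ factors as $K_{a_1}*\cdots*K_{a_{n-1}}$, and the map $\Phi_n$ assigns to it the elementary symmetric functions of the $a_i$.

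Kostov \cite{Ko1} diagonalized $\Phi_n$, see also \cite[Theorem 3 and \S2.1]{KS}. Set
\[
\lambda_k=\frac{n!}{(n-k)!\,n^k}.
\]
For $2\le k\le n-1$ there is an eigenvector with eigenvalue $1/\lambda_k$, given by a polynomial $Q_{k-2,n}(x)=(x+a_1)\cdots(x+a_{k-2})$ such that
\begin{equation}\label{eig}
\lambda_k\,x(x+1)^{n-k}Q_{k-2,n}(x)=K_0*K_{a_1}*\cdots*K_{a_{k-2}}*K_\infty .
\end{equation}
The roots of $Q_{k-2,n}$ are positive and simple, and they are permuted by $x\mapsto1/x$. Define
\[
M_{j,n}(x)=(-1)^{j-1}xQ_{j-1,n}(-x)=\sum_{m=1}^jM^{(n)}_{j,m}x^m,\qquad 1\le j\le n-2 .
\]
The main theorem of \cite{KS,KMS} says that
\begin{equation}\label{KS}
\lim_{n\to\infty}M^{(n)}_{j,m}=N_{j,m}\qquad\text{for fixed $j$ and $m$.}
\end{equation}

A M\"obius substitution turns $Q_{k-2,n}$ into the eigenpolynomial of degree $k$ of the Bernstein operator, see the proof of Lemma~\ref{integral}. Cooper and Waldron \cite[Theorems 4.1 and 4.5]{CW} had expressed the limits of those eigenpolynomials through Jacobi polynomials, which is another form of (\ref{KS}). The same limits occur for the Beta operator \cite{GHLR}. Interlacing properties of the roots of the $Q_{j,n}$ are proved in \cite{Ko2}. All asymptotic results on these polynomials that we know of keep the degree fixed.

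\subsection{Main results}

From now on $j$ and $m$ may depend on $n$ in any way.

\begin{nota}
Set $k=j+1$, $\tau=k/n$ and $s=k^2/n$. Both $M^{(n)}_{j,m}$ and $N_{j,m}$ are invariant under $m\mapsto k-m$, so we always assume that $1\le m\le k/2$.
\end{nota}

The first theorem gives the exact range in which (\ref{KS}) persists.

\begin{tm}\label{range}
As $n\to\infty$, one has $M^{(n)}_{j,m}/N_{j,m}\to1$ if and only if $j^2\log m=o(n)$. In particular, the convergence holds uniformly in $m$ if and only if $j=o(\sqrt{n/\log n})$.
\end{tm}

It follows from Theorems~\ref{critical} and \ref{large}, which give the asymptotics of all coefficients for bounded $s$ and for $s\to\infty$. Every sequence has a subsequence of one of these two kinds.

By Fatou's theorem (see the Appendix), a unique function $\psi$, analytic in a right half-plane, satisfies
\begin{equation}\label{psi}
\psi(\zeta+\tfrac12)=1-e^{-\psi(\zeta)},\qquad 1/\psi(\zeta)=\zeta+\tfrac16\log\zeta+o(1)\quad(\zeta\to\infty).
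\end{equation}
We shall see that $\psi(\zeta)=\int_0^\infty e^{-s\zeta}\phi(s)\,ds$ with $\phi$ positive and continuous, and $\phi(0)=1$. Let $\phi^{*m}$ be the $m$-fold convolution of $\phi$ on $[0,\infty)$, and put
\[
E_m(s)=\frac{(m-1)!\,\phi^{*m}(s)}{s^{m-1}\phi(s)},\qquad E_m(0)=1 .
\]

\begin{tm}\label{critical}
Fix $s_0>0$. As $n\to\infty$, uniformly in $s\le s_0$ and $1\le m\le k/2$,
\begin{equation}\label{crit}
M^{(n)}_{j,m}\sim N_{j,m}\,E_m(s)\Bigl(1-\frac mk\Bigr)^{-s/6}.
\end{equation}
For $s>0$ one has $1=E_1(s)>E_2(s)>\cdots$. As $m\to\infty$, uniformly in $0\le s\le s_0$,
\begin{equation}\label{Em}
E_m(s)\sim (s/m)^{s/6}/\phi(s).
\end{equation}
\end{tm}

For larger degrees the answer involves two measures depending on $\tau$.

\begin{prop}\label{measures}
Let $0<\tau<1$. There is a unique pair of positive measures $\nu_\tau$, $\alpha_\tau$ on $[0,1]$, of masses $\tau$ and $1$, such that the functions
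\[
G(w)=\int\frac{d\nu_\tau(t)}{w+t},\qquad \kappa(w)=\int\frac{d\alpha_\tau(t)}{w+t},\qquad H(w)=w-w(1+w)G(w)
\]
satisfy, for large $w$,
\begin{equation}\label{FE}
G(H(w))=\log\frac{1-wG(w)}{1-(1+w)G(w)},\qquad \kappa(w)=(1-\tau)\kappa(H(w)).
\end{equation}
Both measures are invariant under $t\mapsto1-t$.
\end{prop}

Expanding (\ref{FE}) at infinity gives their moments one after another. Set
\[
U(x)=\int\log\Bigl(1+\frac{1-t}t\,x\Bigr)d\nu_\tau(t),\qquad
W(x)=\left(\frac{x\int(t+(1-t)x)^{-2}d\alpha_\tau(t)}{\int t^{-2}d\alpha_\tau(t)}\right)^{1/2}.
\]
These integrals are shown below to be finite. Put $\Gamma^*(y)=\Gamma(y)/(\sqrt{2\pi}\,y^{y-1/2}e^{-y})$.

\begin{tm}\label{large}
Let $s\to\infty$, with no other restriction on $j\le n-2$, and take $\tau=k/n$.
\begin{enumerate}
\item Uniformly in $0<x\le1$, with an absolute implied constant,
\[
M_{j,n}(x)=\frac{W(x)\,e^{nU(x)}}{\sqrt{2\pi n}\;\Gamma^*(nx)}\bigl(1+O(1/s)\bigr).
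\]
\item If $m$ is fixed, then $M^{(n)}_{j,m}\sim(n\log s)^{m-1}/(m-1)!$.
\item If $m\to\infty$, let $x\in(0,1]$ be the unique solution of $nxU'(x)=m$, and let $V=nx(xU'(x))'$. Then
\[
M^{(n)}_{j,m}\sim\frac{W(x)\,e^{nU(x)}\,x^{-m}}{2\pi\sqrt{nV}\;\Gamma^*(nx)} .
\]
\end{enumerate}
\end{tm}

The roots follow the Narayana law over a much longer range than the coefficients.

\begin{tm}\label{roots}
Let $j\to\infty$ and $j/n\to\tau\in[0,1]$. The root-counting measures of $M_{j,n}$ converge weakly to a probability measure on $(-\infty,0]$ with a density $\rho_\tau$.
\begin{enumerate}
\item The density $\rho_0$ is given by (\ref{rho0}), and $\rho_1(x)=(1-x)^{-2}$.
\item For $0<\tau<1$ the limit is the image of $\nu_\tau/\tau$ under $t\mapsto-t/(1-t)$. The density $\rho_\tau$ is continuous, and there is $b\in(0,1)$ such that
\[
\rho_\tau(x)=\frac1{\tau(1-x)^2}\qquad\text{on }(-\infty,-1/b]\cup[-b,0].
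\]
On $(-1/b,-b)$ it is real-analytic and $0<\rho_\tau(x)<\tau^{-1}(1-x)^{-2}$.
\end{enumerate}
In particular, the limit is (\ref{rho0}) if and only if $j=o(n)$.
\end{tm}

\begin{rem}
The proofs rest on the fact that, on the negative half-axis, the inverse of the Bernstein operator is a positive integral operator. (Formally it is the Beta operator of M\"uhlbach and Lupa\c s, see \cite{GHLR}, with $n$ replaced by $-n$.) A maximum principle then turns an approximate eigenfunction into a uniform asymptotic formula.

The use of (\ref{psi}) parallels Prellberg's treatment \cite{Pr} of Lengyel's recurrence \cite{Le} by iteration near a parabolic fixed point. The description of the density uses Biane's analysis \cite{Bi} of subordination. Passing from real-rooted polynomials to their coefficients by a local limit theorem is a classical method, see \cite{Pi}; its relation with root asymptotics is developed in \cite{JKM}.
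\end{rem}

\section{Proofs}

\subsection{Preliminaries}

The letters $c,C$ denote positive absolute constants. The constants implied by $O$ and $\asymp$ are absolute too; in particular, they do not depend on $\tau$. The only exception is Subsection~\ref{prcritical}, where constants may depend on $s_0$.

\begin{nota}
Write $M$, $M_m$, $N_m$ for $M_{j,n}$, $M^{(n)}_{j,m}$, $N_{j,m}$, and set $r=n-k\ge1$. For $u>0$ put
\[
x=\frac u{1+u}=e^{-\theta},\qquad \sigma(u)=u(1+u),\qquad h(u)=\frac\tau{\sqrt{\sigma(u)}}=2\tau\sinh\frac\theta2 .
\]
Thus $\theta=\theta(u)$ and $d\theta=-du/\sigma$. Finally, set
\[
P(u)=(1+u)^kM(x)/M(1)=\prod_{i=1}^k(u+t_i).
\]
\end{nota}

The set $\{t_i\}\subset[0,1]$ contains $0$ and $1$ and is invariant under $t\mapsto1-t$. Since $M_1=1$,
\begin{equation}\label{MP}
M(x)=(1+u)^{-k}P(u)/P'(0).
\end{equation}

\begin{lm}\label{integral}
One has $\LL P=P$ on $(0,\infty)$, where
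\[
\LL F(u)=\lambda_k\frac{\Gamma(nu+n+1)}{\Gamma(nu)\,n!}\int_0^\infty F(v)\frac{v^{nu-1}\,dv}{(1+v)^{nu+n+1}} .
\]
\end{lm}

\begin{proof}
The coefficient of $x^l$ is $\binom nl\bigl(\frac ln+a(1-\frac ln)\bigr)$ in $K_a$ and $\binom nl(1-\frac ln)$ in $K_\infty$. So the right-hand side of (\ref{eig}) is $\sum_l\binom nlp(l/n)x^l$, where $p(t)=t(1-t)\prod(t+a_i(1-t))$. Substitute $t/(1-t)$ for $x$ and multiply by $(1-t)^n$. This gives $B_np=\lambda_kp$, where $B_np(t)=\sum_l\binom nlp(l/n)t^l(1-t)^{n-l}$ is the Bernstein operator. The polynomial $P(u)$ is a constant multiple of $p(-u)$.

The operator $B_n$ sends $t(t-\frac1n)\cdots(t-\frac{i-1}n)$ to $\lambda_it^i$. Euler's beta integral gives
\begin{equation}\label{mono}
\LL u^i=\frac{\lambda_k}{\lambda_i}\,u\Bigl(u+\frac1n\Bigr)\cdots\Bigl(u+\frac{i-1}n\Bigr),\qquad0\le i\le n .
\end{equation}
Hence on polynomials of degree at most $n$ the operator $\LL$ is $\lambda_kB_n^{-1}$, written in the variable $u=-t$.
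\end{proof}

\subsection{Proof of Proposition~\ref{measures}}\label{prmeasures}

$1^0$. Take any sequence with $n\to\infty$ and $k/n\to\tau$, and pass to a subsequence along which $\frac1n\sum\delta_{t_i}$ converges weakly to a measure $\nu$. This measure is symmetric and has mass $\tau$. Define $G$ and $H$ by means of $\nu$, and put $S(u)=\int\log(u+t)\,d\nu(t)$.

We have $\frac1n\log P\to S$ locally uniformly on $(0,\infty)$, and $P(v)\le(1+v)^k$. Applying $\frac1n\log$ to $P=\LL P$ therefore gives
\begin{equation}\label{S}
\begin{split}
S(u)={}&-\tau-(1-\tau)\log(1-\tau)+(1+u)\log(1+u)-u\log u\\
&+\max_{v>0}\bigl(S(v)+u\log v-(1+u)\log(1+v)\bigr).
\end{split}
\end{equation}
The function being maximized has derivative $(u-H(v))/\sigma(v)$, and
\begin{equation}\label{H}
H(v)=(1-\tau)v-\frac\tau2+\int\frac{t(1-t)}{v+t}\,d\nu(t).
\end{equation}
Thus $H$ is convex on $(0,\infty)$, with $H(0+)\le0$ and $H(\infty)=\infty$. For $u>0$ the equation $H(w)=u$ has exactly one positive solution $w=\omega(u)$. The maximum is attained there, and
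\begin{equation}\label{convex}
0<H'(w)\le1-\tau,\qquad H(v)\le uv/w\quad(0<v\le w).
\end{equation}
Differentiating (\ref{S}), and rewriting $H(w)=u$, we get
\begin{equation}\label{step}
G(u)=\theta(u)-\theta(w),\qquad w-u=\sigma(w)G(w).
\end{equation}
Eliminating $u$ gives the first equation in (\ref{FE}).

$2^0$. Suppose that two solutions $G$ differ by $dw^{-l-1}+O(w^{-l-2})$ with $l\ge1$. Comparing the coefficients of $w^{-l-1}$ in (\ref{FE}) gives
\[
d\bigl((1-\tau)^{-l-1}+\tau(1-\tau)^{-2}\bigr)=d(1-\tau)^{-2},
\]
so $d=0$. For $\kappa$ the same comparison gives $d=d(1-\tau)^{-l}$. This proves uniqueness. It also shows that $\frac1n\sum\delta_{t_i}\to\nu_\tau$ along the whole sequence.

$3^0$. By (\ref{H}) and Biane's theorem (see the Appendix), $\omega$ extends to a self-map of the upper half-plane $\mathbf C^+$. Since $H(-1-v)=-1-H(v)$, reflection makes it an analytic self-map of $\mathbf C\setminus[-1,0]$ commuting with $u\mapsto-1-u$. At infinity, $\omega(u)+\frac12=(u+\frac12)/(1-\tau)+O(1/u)$.

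Let $\omega^{\circ l}$ be the $l$-th iterate. The function $(1-\tau)^{-l}/(\omega^{\circ l}(u)+\frac12)$ is analytic off $[-1,0]$, maps $\mathbf C^+$ into $-\mathbf C^+$, and is asymptotic to $1/u$. By Nevanlinna's representation it is the integral of $1/(u+t)$ against a symmetric probability measure on $[0,1]$. By Koenigs' theorem these functions converge near infinity. Hence the measures converge to some $\alpha_\tau$, and the limit function satisfies $\kappa\circ\omega=(1-\tau)\kappa$.\qed

\subsection{Estimates along the orbits of $\omega$}

\begin{nota}
Put $w=\omega(u)$ and $u_i=\omega^{\circ i}(u)$. Let $G_i,h_i,\theta_i$ be the values of $G,h,\theta$ at $u_i$; the index $0$ is omitted. Put $\ell(y)=\log\frac{\sinh(y/2)}{y/2}$, so that $0\le\ell(y)\le y^2/24$ and $0\le\ell'(y)\le y/12$ for $y\ge0$.
\end{nota}

\begin{lm}\label{est}
\begin{enumerate}
\item $\log(h/G)=\sum_{i\ge0}\ell(G_i)$. In particular, $G\le h$.
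\item $G(w)<1$. If $G\le1$, then $\sum_{i\ge0}G_i^2\le3G$ and $h\le e^{G/8}G$.
\item $\sinh(G/2)\asymp h$. Hence $G\asymp\log(1+h)$, the value $S(0)$ is finite, and $\nu_\tau$ has no atom at $0$ or $1$.
\item The limit $w_0=\omega(0+)$ is positive, and for all $u\ge0$
\[
H'(w)\asymp1-\tau,\qquad(1-\tau)w\asymp u+\tau^2 .
\]
\end{enumerate}
\end{lm}

\begin{proof}
$1^0$. By (\ref{step}), $e^G=w(1+u)/(u(1+w))$. Consequently
\begin{equation}\label{sinh}
2\sqrt{\sigma(u)}\,\sinh\frac{G(u)}2=\sqrt{\sigma(w)}\,G(w),\qquad 1-e^{-G(u)}=\frac{1+w}{1+u}\,G(w).
\end{equation}
The first identity reads $G_1/h_1=e^{\ell(G)}G/h$. Since $\omega(u)>u$ for all $u>0$, we have $u_i\to\infty$, so $G_i/h_i\to1$. This proves (1).

The second identity gives $G_{i+1}\le1-e^{-G_i}<1$. If $G_i\le1$, it follows that $G_i-G_{i+1}\ge G_i^2/3$. Summing and using (1) we obtain (2). In particular $G_1\asymp h_1$, and (3) follows from (\ref{sinh}).

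$2^0$. By (2), $h(w)\le e^{1/8}$, so $w_0>0$. Write $H(v)=v(1-\chi(v))$, where
\[
\chi(v)=(1+v)G(v)=\tau+\int\frac{1-t}{v+t}\,d\nu_\tau(t)\le\tau\sqrt{1+1/v}.
\]
Then $\chi(w_0)=1$ and $H'(w_0)=-w_0\chi'(w_0)$. By (1) and (2), $1\le\tau^2(1+1/w_0)\le e^{1/4}$.

If $\tau\le\frac12$, this gives $w_0\asymp\tau^2$ and $\chi(4w_0)^2\le(1+e^{1/4})/4<0.8^2$. As $\chi$ is convex, $H'(w_0)\ge1/15$. If $\tau\ge\frac12$, it gives $w_0\ge c$. Then $1-\tau=\chi(w_0)-\tau\asymp1/w_0$ and $H'(w_0)\asymp1/w_0$. This proves (4) for $u=0$. The general case follows, because $H'$ increases and is at most $1-\tau$.
\end{proof}

Put $D=-\kappa'$ and $A=\sqrt{\sigma D}$. Differentiating (\ref{FE}) gives
\begin{equation}\label{D}
D(u)=\int\frac{d\alpha_\tau(t)}{(u+t)^2}=\frac{D(w)}{(1-\tau)H'(w)} .
\end{equation}
So $D(0)$ is finite and $W=A/\sqrt{D(0)}$. Moreover,
\[
A^2=\int\bigl(te^{\theta/2}+(1-t)e^{-\theta/2}\bigr)^{-2}d\alpha_\tau(t).
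\]
Hence $\log A$ is an even function of $\theta\in\mathbf R$ vanishing at $0$. Its first derivative is at most $\frac12$ in modulus, and each higher derivative is bounded uniformly in $\tau$.

\begin{lm}\label{small}
\begin{enumerate}
\item If $u\le1$, then $h-G\ge ch^2/(1+h)$.
\item If $\tau\le\frac12$ and $h\le\frac12$, then
\begin{align*}
S(u)&=\tau\log\Bigl(\frac14\coth\frac\theta4\Bigr)+\frac{\tau^2}3\log\cosh\frac\theta4+O(\tau^2h),\\
\log A(u)&=-\log\cosh\frac\theta4+O(h).
\end{align*}
\end{enumerate}
\end{lm}

\begin{proof}
$1^0$. Regard $G$ and $h$ as increasing functions of $\theta$, and let $h\le1$. Since $G_i=\theta_i-\theta_{i+1}$, comparison with Riemann sums gives
\[
0\le\sum G_i^2-\int_0^\theta G\,d\theta\le\sum G_i(G_i-G_{i+1})\le G^2 .
\]
Also $\int_0^\theta h\,d\theta=2h\tanh\frac\theta4$. As $\ell(y)=y^2/24+O(y^4)$, parts (1) and (2) of Lemma~\ref{est} yield
\begin{equation}\label{hG}
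\log\frac hG\ge ch\tanh\frac\theta4,\qquad\log\frac hG=\frac h{12}\tanh\frac\theta4+O(h^2).
\end{equation}
The first relation proves (1) for $h\le1$. If $h\ge1$, then $\log(h/G)\ge\ell(G)\ge c$, and (1) holds again.

The function $\tau\log(\frac14\coth\frac\theta4)$ has $u$-derivative $h$, and its difference with $S$ vanishes at infinity. Since $h^2\,du=-\tau^2d\theta$, the second relation gives
\[
S(u)-\tau\log\Bigl(\frac14\coth\frac\theta4\Bigr)=\int_u^\infty(h-G)\,du
=\tau^2\int_0^\theta\Bigl(\frac1{12}\tanh\frac\theta4+O(h)\Bigr)d\theta .
\]
This is the first formula in (2).

$2^0$. Let a dot denote $d/d\theta$. We have $0<\dot G<1$, because $d\theta_1/d\theta=1-\dot G$ is positive. Differentiating Lemma~\ref{est}(1),
\[
0\le\frac12\coth\frac\theta2-\frac{\dot G}G=\sum\ell'(G_i)\dot G_i\frac{d\theta_i}{d\theta}\le\sum G_i\dot G_i .
\]
The left inequality gives $\dot G\le\frac h2\coth\frac\theta2=\tau+\frac h2\tanh\frac\theta4$. So the last sum is at most $\tau\theta+\sum G_ih_i=O(h)$. Using (\ref{hG}) and $\tau\tanh\frac\theta4\le h$, we get
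\[
\dot G=\tau+\frac G2\tanh\frac\theta4+O(h^2).
\]
Since $A^2=\dot\kappa$, the relation $\kappa\circ\omega=(1-\tau)\kappa$ implies
\[
\log A^2=\sum_i\log\frac{1-\dot G_i}{1-\tau}=-\sum_i\Bigl(\frac{G_i}2\tanh\frac{\theta_i}4+O(G_i^2)\Bigr)=-\int_0^\theta\frac12\tanh\frac\theta4\,d\theta+O(h).
\]
This is the second formula.
\end{proof}

\subsection{Uniform asymptotics on the positive half-axis}

We use the classical bounds
\[
0<\log\Gamma^*(y)<\frac1{12y},\qquad0<-(\log\Gamma^*)'(y)<\min\Bigl(\frac1{2y},\frac1{12y^2}\Bigr).
\]
With $\tau=k/n$, put
\[
\beta(u)=\frac{\Gamma^*(nu+n)}{\Gamma^*(nu)},\quad\widetilde P=\beta Ae^{nS},\quad\gamma=\frac h{1+h},\quad\delta=\frac\gamma s=\frac1{k(\tau+\sqrt\sigma)} .
\]
Then $0\le1-\beta\le\min(1,1/(12n\sigma))$. Moreover, $\widetilde P(u)\sim u^k$ at infinity, and
\begin{equation}\label{P0}
\lim_{u\to0}\widetilde P(u)/u=\Gamma^*(n)\sqrt{2\pi nD(0)}\,e^{nS(0)} .
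\end{equation}
All results on the coefficients will be deduced from the following estimate.

\begin{prop}\label{uniform}
If $C\le k\le n-1$ and $\delta(u)\le c$, then $P(u)=\widetilde P(u)\bigl(1+O(\delta(u))\bigr)$.
\end{prop}

To prove it, consider the positive operator $\KK g=\LL(\widetilde Pg)/\widetilde P$. Substitute $v=1/(e^\vartheta-1)$ and put
\[
\Psi(\vartheta)=\int_{\theta_1}^\vartheta(u-H(v))\,d\vartheta,\qquad\text{so that}\quad\Psi''=\sigma(v)H'(v).
\]
The function $\Psi$ decreases for $\vartheta<\theta_1$ and increases for $\vartheta>\theta_1$. We have
\[
\lambda_k=\frac{\Gamma^*(n)}{\Gamma^*(r)}\frac{e^{-k}}{(1-\tau)^{r+1/2}},\qquad
\frac{\Gamma(nu+n+1)}{\Gamma(nu)\,n!}=\frac{\beta(u)}{\Gamma^*(n)}\sqrt{\frac{n\sigma(u)}{2\pi}}\,\frac{(1+u)^{n(1+u)}}{u^{nu}} .
\]
Together with (\ref{S}) and (\ref{D}), this gives the exact formula
\begin{equation}\label{K}
\KK g(u)=\frac1{\Gamma^*(r)}\sqrt{\frac{n\Psi''(\theta_1)}{2\pi}}\int_0^\infty e^{-n\Psi(\vartheta)}\frac{A(v)}{A(w)}\,\beta(v)g(v)\,d\vartheta .
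\end{equation}
For bounded $g$, the function $\KK g$ and formula (\ref{K}) extend continuously to $u=0$, by (\ref{P0}) and dominated convergence.

\begin{lm}\label{onestep}
If $u\ge0$, $n\ge C$ and $s/\gamma(u)^2\ge C$, then
\[
\KK1(u)=1+O\Bigl(\frac{\gamma(u)^2}s\Bigr),\qquad\KK\gamma(u)=\gamma(w)\Bigl(1+O\Bigl(\frac{1+w}{rw}\Bigr)\Bigr).
\]
\end{lm}

\begin{proof}
Note that $s/\gamma^2=n(\tau+\sqrt\sigma)^2$. A small absolute constant $\varepsilon\le\frac14$ is chosen in $1^0$. Steps $1^0$--$3^0$ treat the case $\theta_1\le\varepsilon$, where $r$ may be bounded. Step $4^0$ treats the case $\theta_1\ge\varepsilon$.

$1^0$. Let $\theta_1\le\varepsilon$, so that $w\ge1$ and $w\asymp1/\theta_1$. Then $u+\tau^2\ge c$: this is clear for $\tau\ge\frac12$, and follows from Lemma~\ref{est}(4) otherwise. By the same lemma, $(1-\tau)/\theta_1\asymp1+u$. Put $\eta=\theta_1^2/(1-\tau)$ and $T=n(1+u)$. Then
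\[
\eta\le C\theta_1,\qquad r/\theta_1\asymp T,\qquad\eta/r\asymp\frac1{n(1+u)^2}\asymp\frac{\gamma(u)^2}s .
\]

By (\ref{H}), the function $H(v)-(1-\tau)/\vartheta$ is analytic and uniformly bounded in the disc $|\vartheta|\le1$. Hence, for $0<y\le Y:=2\varepsilon/\theta_1$,
\[
n\Psi(\theta_1y)=r\bigl(y-1-\log y+\eta q(y)\bigr),
\]
where $q(1)=q'(1)=0$ and each derivative of $q$ of order at least $2$ is bounded. On this interval $|\eta q(y)|\le C\varepsilon(y-1)^2/\max(1,y)$, while $y-1-\log y\ge\frac12(y-1)^2/\max(1,y)$. We fix $\varepsilon$ so that
\begin{equation}\label{half}
|\eta q(y)|\le\tfrac12(y-1-\log y),\qquad0<y\le Y.
\end{equation}

$2^0$. We show that the range $\vartheta\ge2\varepsilon$ is negligible in (\ref{K}). As $Y\ge2$, we have $n\Psi(2\varepsilon)\ge crY\ge cT$. If $u\ge\tau^2$, then $u\ge c$, and (\ref{convex}) gives $n\Psi'\ge nu/2\ge1$ in this range, while $A(v)\le e^{\vartheta/2}$. If $u<\tau^2$, then $\tau\ge c$, and (\ref{D}) gives $D(0)\le C((1-\tau)w_0)^{-2}\le C$. Then $A(v)\le Ce^{-\vartheta/2}$ in this range.

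The factor in front of the integral is $O(T)$. So in both cases the contribution for $g=1$ or $g=\gamma$ is $O(e^{-cT})$. This is acceptable, since $\eta/r$ and $\gamma(w)/r\asymp\tau\theta_1/r$ are both at least $cT^{-2}$.

$3^0$. On $0<y\le Y$ we use Laplace's method as stated in the Appendix, with parameter $r\ge1$. Here $\beta(v)=1+O(\theta_1^2y^2/n)$. Since $A$ is even in $\vartheta$, we have $A(v)/A(w)=1+\theta_1^2a(y)$, where $a(1)=0$, $a(y)=O(1+y^2)$, and $a$ has bounded derivatives near $1$. The quotient $\gamma(v)/\gamma(w)$ is $O(y)$ and also has bounded derivatives near $1$. This gives $\KK\gamma(u)=\gamma(w)(1+O(1/r))$, as required. It also shows that replacing $\beta(v)A(v)/A(w)$ by $1$ changes $\KK1$ by $O(\theta_1^2/r)=O(\eta/r)$.

It remains to evaluate $I(1)$, where
\[
I(z)=\int_0^Ye^{-r(y-1-\log y+z\eta q(y))}dy,\qquad0\le z\le1 .
\]
By (\ref{half}), $I(z)\asymp r^{-1/2}$, and Laplace's method applies uniformly in $z$. Used with the amplitudes $q$ and $1$, it gives
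\[
\frac{I'(z)}{I(z)}=-\frac{\eta q''(1)}{2(1+z\eta q''(1))}+O(\eta/r).
\]
Hence $I(1)=I(0)(1+\eta q''(1))^{-1/2}(1+O(\eta/r))$. Now
\[
I(0)=\Gamma^*(r)\sqrt{2\pi/r}\,\bigl(1+O(e^{-cT})\bigr),\qquad n\theta_1^2\Psi''(\theta_1)=r(1+\eta q''(1)).
\]
Therefore $\KK1(u)=1+O(\eta/r)$.

$4^0$. Let $\theta_1\ge\varepsilon$, so that $u<w\le C$. Lemma~\ref{est}(4) gives $1-\tau\ge c$ and $w\asymp u+\tau^2$. Thus
\[
nw\asymp s/\gamma(u)^2\asymp rw/(1+w).
\]
We apply Laplace's method with parameter $nw$, phase $\Psi/w$ and variable $y=\vartheta-\theta_1$.

Since $H'(w)>0$, we have $\int t(1-t)(w+t)^{-2}d\nu_\tau\le1$. By (\ref{H}), $v^{l-1}H^{(l)}(v)$ is then bounded for $v\asymp w$ and each $l\ge1$. So $\Psi/w$ has bounded derivatives near $y=0$, and $\Psi''(\theta_1)/w\asymp1$. By monotonicity, $\Psi/w\ge c\min(1,y^2)$.

The amplitudes $A(v)/A(w)$ and $A(v)\gamma(v)/(A(w)\gamma(w))$ have bounded derivatives near $y=0$ and are $O(e^{|y|})$. The integrability condition holds for the following reasons.
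\begin{itemize}
\item For $y\le-c$ we have $|\Psi'|\ge cw$, because $H$ increases on $[w,\infty)$.
\item For $y\ge c$ and $u\ge\tau^2$, (\ref{convex}) gives $\Psi'\ge u(1-e^{-y})\ge cw$.
\item For $y\ge0$ and $u<\tau^2$ we have $w\asymp w_0\asymp\tau^2$. Then $\gamma(w)\asymp1$, and $D(v)\le D(0)\asymp D(w)$ by (\ref{D}). So both amplitudes are $O(e^{-y/2})$.
\end{itemize}
Finally, $\Gamma^*(r)=1+O(1/n)$, and $\beta(v)$ lies in $[0,1]$ and equals $1+O(1/(nw))$ near $y=0$. Both formulas follow.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{uniform}]
$1^0$. The function $\sqrt\sigma$ is concave. By (\ref{step}) and Lemma~\ref{est}(2),
\[
\frac1{\gamma(w)}-\frac1{\gamma(u)}=\frac{\sqrt{\sigma(w)}-\sqrt{\sigma(u)}}\tau\ge\frac{(w-u)(1+2w)}{2\tau\sqrt{\sigma(w)}}=\frac{G(w)}{h(w)}\,\frac{1+2w}2\ge c(1+w).
\]
Hence $\gamma(u)-\gamma(w)$ is at least $c(1+w)\gamma(u)\gamma(w)$, and also at least $c\gamma(u)^2$. By Lemma~\ref{est}(4),
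\[
rw\gamma(u)\asymp\frac{k(u+\tau^2)}{\tau+\sqrt{\sigma(u)}}\ge c\min\bigl(k,1/\delta(u)\bigr).
\]
Suppose that $k\ge C$ and $\delta(u)\le\delta_0$, where $\delta_0$ is a small absolute constant. Then Lemma~\ref{onestep} applies, and the error in its formula for $\KK\gamma$ is at most $\frac12(\gamma(u)-\gamma(w))$. Thus $\KK\delta\le\delta-c\gamma^2/s$.

The set $\{u\ge0:\delta(u)\le\delta_0\}$ is a half-line $[\bar u,\infty)$. For a sufficiently large absolute constant $C_0\ge1/\delta_0$ we obtain, on this half-line,
\begin{equation}\label{barrier}
\KK(1+C_0\delta)<1+C_0\delta,\qquad\KK(1-C_0\delta)>1-C_0\delta .
\end{equation}

$2^0$. The quotient $R=P/\widetilde P$ is positive and continuous on $[0,\infty]$, with $R(\infty)=1$ and $\KK R=R$. Suppose that the maximum $\mu$ of $(1-C_0\delta)/R$ exceeds $1$. As $1-C_0\delta<0$ on $[0,\bar u)$, it is attained at some $u\in[\bar u,\infty)$. At that point
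\[
1-C_0\delta<\KK(1-C_0\delta)\le\mu\KK R=\mu R=1-C_0\delta,
\]
a contradiction. Therefore $R\ge1-C_0\delta$.

$3^0$. Put $R_1=(P-P(\bar u))/\widetilde P$. It is negative on $(0,\bar u)$ and tends to $1$ at infinity. Since $\LL1=\lambda_k\le1$, we have $\KK R_1\ge R_1$ on $[\bar u,\infty)$. If the maximum $\mu$ of $R_1/(1+C_0\delta)$ exceeded $1$, then at a maximum point (\ref{barrier}) would give
\[
R_1\le\KK R_1\le\mu\KK(1+C_0\delta)<\mu(1+C_0\delta)=R_1 .
\]
So $R_1\le1+C_0\delta$. If $\bar u=0$, then $R_1=R$ and we are done. Otherwise $\delta(\bar u)=\delta_0$. Since $P/\sigma$ is nondecreasing, for $u\ge\bar u$ we have
\[
\frac{P(\bar u)}{P(u)}\le\frac{\sigma(\bar u)}{\sigma(u)}\le\frac{\tau+\sqrt{\sigma(\bar u)}}{\tau+\sqrt{\sigma(u)}}=\frac{\delta(u)}{\delta_0} .
\]
Hence $(1-\delta/\delta_0)R\le1+C_0\delta$, which completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{critical}}\label{prcritical}

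$1^0$. We first construct $\phi$. By uniqueness in (\ref{psi}), $\psi$ is real on the real axis. Also $(1/\psi)'\to1$ as $\operatorname{Re}\zeta\to\infty$. So for some $\zeta_0$ we have $1/\psi(\zeta)\in\mathbf C^+$ when $\zeta\in\mathbf C^+$ and $\operatorname{Re}\zeta\ge\zeta_0$. The relation
\begin{equation}\label{back}
\psi(\zeta-\tfrac12)=-\log(1-\psi(\zeta))=\int_0^1\frac{dt}{1/\psi(\zeta)-t}
\end{equation}
extends $\psi$ to a map of $\mathbf C^+$ into $-\mathbf C^+$. As $\zeta\psi(\zeta)\to1$, Nevanlinna's representation gives $\psi(\zeta)=\int(\zeta-\xi)^{-1}d\varrho(\xi)$ for a probability measure $\varrho$ on $(-\infty,\zeta_0]$. Hence $\psi$ is the Laplace transform of $\phi(s)=\int e^{s\xi}d\varrho(\xi)$.

The logarithm in (\ref{psi}) shows that $\varrho$ is not a point mass. So $\log\phi$ is strictly convex, and $\phi(a)\phi(b)<\phi(a+b)$ for $a,b>0$. Let $m-1$ independent uniform points cut $[0,1]$ into pieces of lengths $\Delta_1,\dots,\Delta_m$. Then
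\[
E_m(s)=\phi(s)^{-1}\,\mathbf E\prod_{i=1}^m\phi(s\Delta_i).
\]
Adding a point decreases the product, so $E_{m+1}(s)<E_m(s)$ for $s>0$.

$2^0$. By (\ref{psi}), $\psi(\zeta)=\zeta^{-1}-\frac16\zeta^{-2}\log\zeta+o(|\zeta|^{-2})$. Invert the first two terms exactly, and the remainder along the line $\operatorname{Re}\zeta=1/s$. This gives, as $s\to0$,
\[
\log\phi(s)=\frac s6(\log s-c_0)+o(s),\qquad c_0=\int_0^\infty te^{-t}\log t\,dt .
\]
Put $Z_m=\sum\Delta_i\log(m\Delta_i)$. The $\Delta_i$ are distributed as independent exponential variables divided by their sum. Hence $Z_m\to c_0$ and $\max\Delta_i\to0$ in probability. We get
\[
\sum\log\phi(s\Delta_i)=\frac s6\log\frac sm+\frac s6(Z_m-c_0)+\epsilon_m ,
\]
where $\epsilon_m$ is bounded and tends to $0$ in probability, uniformly in $s\le s_0$. By Jensen's inequality, $\mathbf Ee^{pZ_m}\le\mathbf E(m\Delta_1)^{p+1}$, which is bounded in $m$ for each $p>0$. Uniform integrability now gives (\ref{Em}).

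$3^0$. It suffices to prove (\ref{crit}) along a subsequence of any given sequence. So assume that $s\to s_*$ and that $m$ is constant or tends to infinity. If $k$ is bounded, then $s_*=0$ and (\ref{crit}) is (\ref{KS}). So assume that $k\to\infty$.

We have $\delta\le1/(k\sqrt x)$ and $h\le s/(k\sqrt x)$. Also $(1-x)\coth\frac\theta4=(1+\sqrt x)^2=4\sqrt x\cosh^2\frac\theta4$. Thus Proposition~\ref{uniform}, Lemma~\ref{small}(2) and (\ref{MP}) give
\begin{equation}\label{outer}
M(x)=\frac{d_n}{k^2}\,(1+\sqrt x)^{2k}\Bigl(\frac{k\sqrt x}{(1+\sqrt x)^2}\Bigr)^{1/2-s/6}\Bigl(1+O\Bigl(\frac1{k\sqrt x}\Bigr)\Bigr)
\end{equation}
for $C/k^2\le x\le1$, with $d_n>0$ independent of $x$. We determine $d_n$ by looking at the scale $x\asymp k^{-2}$.

$4^0$. Write $k^2P(y/k^2)/P'(0)=\sum_{i\ge1}f_{i,n}y^i$, so that $f_{1,n}=1$ and $f_{i,n}\ge0$. Let $\stir li$ be the unsigned Stirling numbers of the first kind. By (\ref{mono}), the equation $\LL P=P$ reads
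\[
\frac{\lambda_k^{-1}-\lambda_i^{-1}}s\,f_{i,n}=\sum_{l=i+1}^k\stir li\frac{s^{l-i-1}}{\lambda_l}f_{l,n}.
\]
We have $1\le\lambda_l^{-1}\le\lambda_k^{-1}$ and $\log\lambda_k^{-1}\sim s/2$. Keeping only the term $l=i+1$ gives $\binom{i+1}2f_{i+1,n}\le Cf_{i,n}$. Hence $f_{i,n}\le C^i/(i!\,(i-1)!)$.

Along a subsequence, $f_{i,n}\to f_i$ for all $i$. By (\ref{MP}),
\begin{equation}\label{inner}
k^2M(y/k^2)\to f(y):=\sum f_iy^i
\end{equation}
locally uniformly in $\mathbf C$. For fixed $i$ we have $\lambda_i^{-1}=1+o(s)$. Since $\stir li\le l!$, dominated convergence gives
\begin{equation}\label{rec}
\frac{e^{s_*/2}-1}{s_*}\,f_i=\sum_{l>i}\stir lis_*^{l-i-1}f_l ,
\end{equation}
where the fraction means $\frac12$ if $s_*=0$.

Comparing (\ref{outer}) and (\ref{inner}) at one large $y$ shows that $d_n$ stays away from $0$ and $\infty$. So we may assume that $d_n\to d>0$. The same comparison then gives
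\begin{equation}\label{finf}
f(y)\sim d\,y^{1/4-s_*/12}e^{2\sqrt y},\qquad y\to+\infty .
\end{equation}

$5^0$. We claim that $f$ equals
\[
\widehat f(y)=\sum_{i\ge1}\frac{E_i(s_*)\,y^i}{i!\,(i-1)!} .
\]
The Bessel series $\sum y^i/(i!\,(i-1)!)$ is asymptotic to $y^{1/4}e^{2\sqrt y}/(2\sqrt\pi)$. For each $\epsilon>0$, its terms with $|i/\sqrt y-1|>\epsilon$ form an exponentially small part of it. So by (\ref{Em}), $\widehat f$ satisfies (\ref{finf}) with $d$ replaced by
\[
\widehat d=s_*^{s_*/6}/(2\sqrt\pi\,\phi(s_*)).
\]

If $s_*=0$, then (\ref{rec}) says that $f_{i+1}=f_i/(i(i+1))$, and the claim follows. Let $s_*>0$. By (\ref{back}), $\psi(\zeta-\frac12)^i/i!=\sum_l\stir li\psi(\zeta)^l/l!$. Inverting the Laplace transform shows that the coefficients of $\widehat f$ also satisfy (\ref{rec}). Since $\sum_i\stir liy^i=\Gamma(y+l)/\Gamma(y)$, both $F=f$ and $F=\widehat f$ solve
\[
e^{s_*/2}\,\frac{F(s_*y)}y=\frac1{\Gamma(y+1)}\int_0^\infty\frac{F(s_*v)}v\,v^ye^{-v}\,dv,\qquad y\ge0 .
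\]
Thus each value of $\widehat f/f$ on $[0,\infty)$ is an average of $\widehat f/f$ against an everywhere positive density. This quotient is continuous on $[0,\infty]$. If it were not constant, it would attain its maximum or its minimum at a finite point, which the averaging property forbids. Its value at $0$ is $1$, so the claim follows. In both cases $d=\widehat d$.

$6^0$. If $m$ is fixed, then (\ref{inner}) gives $M_m\sim E_m(s_*)k^{2m-2}/(m!\,(m-1)!)\sim E_m(s_*)N_m$. This is (\ref{crit}).

If $m\to\infty$, take $x=m^2/(k-m)^2$ and $V=m(k-m)/(2k)$. At this point the first three derivatives of $2k\log(1+\sqrt x)$ with respect to $\log x$ are $m$, $V$ and $O(V)$. So (\ref{outer}) and Lemma~\ref{extract} of the Appendix give
\[
M_m\sim\frac d{\sqrt\pi\,k^2}\,(1+\sqrt x)^{2k}x^{-m}(2V)^{-s/6}.
\]
By Stirling's formula,
\begin{equation}\label{Nm}
N_m=\frac{m(k-m)}{k^2(k-1)}\binom km^2\sim\frac{(1+\sqrt x)^{2k}x^{-m}}{2\pi k^2} .
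\end{equation}
Divide, and use $d=\widehat d$ and (\ref{Em}). This gives (\ref{crit}).\qed

\subsection{Proof of Theorem~\ref{large}}

$1^0$. Since $k\ge s$ and $\delta\le1/s$, Proposition~\ref{uniform} applies to all $u>0$. So $P'(0)$ equals the limit (\ref{P0}) up to a factor $1+O(1/s)$. We also have
\begin{equation}\label{US}
U(x)=\int_0^uG(v)\,dv-\tau\log(1+u),
\end{equation}
and $\beta(u)\Gamma^*(nx)=1+O(1/n)$, because $1/x-1/u=1$. Part (1) now follows from (\ref{MP}); the point $x=1$ is covered by continuity.

$2^0$. Let $x=y/(n\log s)$ with $y>0$ fixed. Then $nx\to0$ and $u/\tau^2\to0$. By Lemma~\ref{est}(4) and (\ref{H}), $w/w_0\to1$ and $H'(w)/H'(w_0)\to1$. So $D(u)/D(0)\to1$ by (\ref{D}), and $W(x)\sim\sqrt x$. Also $1/\Gamma^*(nx)\sim\sqrt{2\pi nx}$.

By Lemma~\ref{est}(3), $G(v)=\log(\tau^2/v)+O(1)$ for $v\le\tau^2$. Hence $nU(x)\to y$, and part (1) gives $M(x)/x\to e^y$. These polynomials in $y$ have nonnegative coefficients, so by Vitali's theorem they converge coefficientwise. This is part (2).

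$3^0$. The function
\[
J(x)=xU'(x)=\int\frac{(1-t)x}{t+(1-t)x}\,d\nu_\tau(t)=u\int\frac{1-t}{u+t}\,d\nu_\tau(t)
\]
is concave and increases from $0$ to $\tau/2$ on $[0,1]$. So $nJ(x)=m$ has a unique solution. The integral also gives
\begin{equation}\label{third}
|(x\partial_x)^3U|\le(x\partial_x)^2U\le J .
\end{equation}
By the symmetry of $\nu_\tau$ and Lemma~\ref{est}(3),
\[
J(x)\asymp uG(u)\asymp x\log(1+\tau/\sqrt x).
\]
The last expression divided by $\sqrt x$ is increasing. Hence there is $C_1>1$ with $J(C_1x)\ge2J(x)$ for $x\le1/C_1$. Concavity gives $xJ'(x)\ge J(x)/C_1$ there. On $[1/C_1,1]$ both $J$ and $xJ'$ vary by bounded factors, by (\ref{third}). Thus $V\asymp m\to\infty$.

The logarithm of $W(x)/\Gamma^*(nx)$ has a bounded derivative with respect to $\log x$. So part (1) and (\ref{third}) verify the hypothesis of Lemma~\ref{extract}, and part (3) follows.\qed

\subsection{Proof of Theorem~\ref{range}}

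We must show that $M_m/N_m\to1$ exactly when $s\log m\to0$. Passing to subsequences, assume that $s\to s_*\in[0,\infty]$ and that $m$ is constant or tends to infinity. The case $m=1$ is trivial.

$1^0$. Let $s_*<\infty$. For fixed $m\ge2$ the ratio tends to $E_m(s_*)$, which equals $1$ exactly when $s_*=0$. If $m\to\infty$, Theorem~\ref{critical} shows that the ratio is $m^{-s/6}$ times a bounded factor, and that this factor tends to $1$ if $s_*=0$. The assertion follows in both cases.

$2^0$. Let $s_*=\infty$. We show that the ratio tends to $0$. For fixed $m\ge2$ it is asymptotic to $m!\,(s^{-1}\log s)^{m-1}$, by Theorem~\ref{large}(2).

For $m\to\infty$, take $x=m^2/(k-m)^2$. We have $W(x)\le\sqrt x$ and $1/\Gamma^*(y)\le\sqrt{2\pi y}$. Thus $M_m\le M(x)x^{-m}\le Cx^{1-m}e^{nU(x)}$. By (\ref{Nm}) and (\ref{US}),
\[
\frac{M_m}{N_m}\le Cm^2\exp\Bigl(-n\int_0^u(h-G)\,dv\Bigr),
\]
with $u=\infty$ if $x=1$. Lemma~\ref{small}(1) gives
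\[
n\int_0^u(h-G)\,dv\ge cs\int_0^x\frac{dv}{\sqrt v\,(\tau+\sqrt v)}\ge cs\log\Bigl(1+\frac ms\Bigr).
\]
Since $(1+m/s)^s$ increases with $s$, the bound $Cm^2(1+m/s)^{-cs}$ tends to $0$.

$3^0$. Convergence uniform in $m$ is therefore equivalent to $j^2\log j=o(n)$, that is, to $j^2\log n=o(n)$.\qed

\subsection{On root asymptotics of the eigenpolynomials}

Here we prove Theorem~\ref{roots}. The roots of $M$ are the numbers $-t_i/(1-t_i)$ with $t_i\ne1$. The map $t\mapsto-t/(1-t)$ sends $dt$ to $(1-x)^{-2}dx$, and the arcsine law to (\ref{rho0}). So it is enough to study the measures $\frac1k\sum\delta_{t_i}$.

$1^0$. Let $k/n\to0$ or $k/n\to1$, and take $S$ and $G$ with the parameter $k/n$. For fixed $u>0$, Proposition~\ref{uniform} gives $\log P(u)=nS(u)+O(1)$. If $k/n\to0$, then $\frac nkG(u)\to1/\sqrt{\sigma(u)}$ by Lemma~\ref{est}(1),(2). If $k/n\to1$, then $w\to\infty$ by Lemma~\ref{est}(4), so $G(u)\to\log(1+1/u)$ by (\ref{step}). These are the Stieltjes transforms of the arcsine law and of the uniform law on $[0,1]$. This proves part (1).

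$2^0$. Let $0<\tau<1$. Convergence to $\nu_\tau/\tau$ was shown in Subsection~\ref{prmeasures}. The strictly convex function $H$ vanishes at $0+$ and at $w_0$. Let $-a$ be its minimum on $(0,\infty)$, attained at $v_*$. By (\ref{H}), $0<a<\tau/2$.

By Biane's theorem, $\omega$ maps $\mathbf R$ homeomorphically onto a curve in the closed upper half-plane. The real points $v$ of this curve are those with
\begin{equation}\label{real}
\int\frac{t(1-t)}{(v+t)^2}\,d\nu_\tau(t)\le1-\tau .
\end{equation}
For $v\ge0$ this condition means $v\ge v_*$. Hence $\omega(-t)>0$ for $t\le a$. By symmetry $\omega(-t)<-1$ for $t\ge1-a$. For $a<t<1-a$ we have $\omega(-t)\in\mathbf C^+\cup(-1,0)$.

The identities (\ref{step}) extend analytically to $u\in\mathbf C^+$, and by continuity to $u\in(-1,0)$. Stieltjes inversion shows that $\nu_\tau$ has the continuous density
\[
1-\frac1\pi\arg\frac{\omega(-t)}{1+\omega(-t)},\qquad0\le\arg\le\pi .
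\]
It equals $1$ exactly on $[0,a]\cup[1-a,1]$. If $\omega=\omega(-t)\in\mathbf C^+$, the density lies in $(0,1)$. It is real-analytic there, because $H'(\omega)\ne0$. Indeed,
\[
\Bigl|\int\frac{t(1-t)}{(\omega+t)^2}\,d\nu_\tau(t)\Bigr|<\int\frac{t(1-t)}{|\omega+t|^2}\,d\nu_\tau(t)=1-\tau .
\]

$3^0$. It remains to show that the set $Z=\{u\in(-1,0):\omega(u)\in(-1,0)\}$ is empty. It consists of the points $-t$ at which the density vanishes, and it lies in $(a-1,-a)$. If $u\in Z$, then (\ref{real}) holds at $v=\omega(u)$, so the density vanishes at $-\omega(u)$. Thus $\omega(Z)\subset Z$.

The boundary value of $G$ is real on $Z$, and the first identity in (\ref{sinh}) holds there with $|\sigma|$ in place of $\sigma$. So along an orbit in $Z$ the quantity $\sqrt{|\sigma|}\,G$ keeps its sign, and its modulus does not decrease. If $G(u)\ne0$, then $\sum G(u_i)$ diverges. But by (\ref{step}) its partial sums are differences of values of $\log|v/(1+v)|$ on $Z$, which are bounded. Hence $G(u)=0$ and $\omega(u)=u$.

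By (\ref{real}), the number $p=|\sigma(u)|\int(u+t)^{-2}d\nu_\tau(t)$ is then finite and positive, and $G$ has the nontangential derivative $p/\sigma(u)$ at $u$. By (\ref{step}), $\omega$ has the nontangential derivative $1+p$ there. The function $H(v)=v-\sigma(v)G(v)$ has the nontangential derivative $1-p$. Since $H\circ\omega$ is the identity, $1-p^2=1$, a contradiction.

This proves part (2), with $b=a/(1-a)$. The last assertion follows from $\rho_\tau(0)=1/\tau$ for $\tau>0$.\qed

\section{Appendix. Classical results used in the proofs}

{\bf 1. Laplace's method}, see \cite[Chapter 3]{Ol}. We use the following uniform form, which comes from Taylor expansion at $y_0$. Let $\Psi$ and $g$ be real functions on an interval $I\supset[y_0-c,y_0+c]$, whose derivatives of orders $0,\dots,6$ are bounded by $C$ on $[y_0-c,y_0+c]$. Assume that
\[
\Psi(y_0)=0,\qquad\Psi(y)\ge c\min(1,(y-y_0)^2),\qquad\int_I|g|e^{-\Lambda_0\Psi}dy\le C .
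\]
Then for $\Lambda\ge\Lambda_0>0$
\[
\sqrt{\frac{\Lambda\Psi''(y_0)}{2\pi}}\int_Ige^{-\Lambda\Psi}dy=g(y_0)+O(\Lambda^{-1}).
\]
If $g(y_0)=g'(y_0)=0$, the left-hand side equals $g''(y_0)/(2\Lambda\Psi''(y_0))+O(\Lambda^{-2})$. The implied constants depend only on $c$, $C$ and $\Lambda_0$.

\medskip
{\bf 2. Biane's theorem} \cite{Bi}. Let $H(z)=az+b+\int(z+t)^{-1}d\eta(t)$, where $a>0$, $b\in\mathbf R$, and $\eta\ne0$ is a finite positive measure with compact support in $\mathbf R$. The set
\[
\Bigl\{z\in\mathbf C^+:\int|z+t|^{-2}d\eta(t)<a\Bigr\}
\]
is the region above the graph of a continuous nonnegative function. The function $H$ maps it conformally onto $\mathbf C^+$ and extends to a homeomorphism of the closures. The integral equals $a$ at nonreal points of the graph. A real point lies on the graph exactly when the integral is at most $a$ there.

\medskip
{\bf 3. The theorems of Koenigs and Fatou}, see \cite[\S\S8, 10]{Mi} and \cite{DS}. If $F(z)=\lambda z+O(z^2)$ is analytic near $0$ and $0<|\lambda|<1$, then $\lambda^{-l}F^{\circ l}$ converges uniformly near $0$.

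If $F(z)=z+a+b/z+O(z^{-2})$ is analytic near infinity and $a>0$, then in some right half-plane there is a unique analytic function $\Omega$ with
\[
\Omega(\zeta+a)=F(\Omega(\zeta)),\qquad\Omega(\zeta)=\zeta+\frac ba\log\zeta+o(1)\quad(\zeta\to\infty).
\]
In (\ref{psi}) we take $F(z)=1/(1-e^{-1/z})$, $a=\frac12$, $b=\frac1{12}$ and $\psi=1/\Omega$.

\medskip
{\bf 4. The local limit theorem}, see \cite{Pi}. If $X$ is a sum of independent Bernoulli variables with mean $\mu$ and variance $v$, then, uniformly in the integer $m$,
\[
\sqrt{2\pi v}\;\mathbf P(X=m)=e^{-(m-\mu)^2/(2v)}+O(v^{-1/2}).
\]

\begin{lm}\label{extract}
Consider a sequence of polynomials $M=\sum M_ix^i$ with nonnegative coefficients and only real roots, together with integers $m$ and numbers $x>0$, $V\to\infty$. Suppose that, for $y=1$ and $y=2$,
\[
\log\frac{M(xe^{-y/\sqrt V})}{M(x)}=-\frac{my}{\sqrt V}+\frac{y^2}2+o(1).
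\]
Then $M_m\sim M(x)x^{-m}/\sqrt{2\pi V}$.
\end{lm}

\begin{proof}
The probabilities $M_ix^i/M(x)$ are those of a sum of independent Bernoulli variables, with some mean $\mu$ and variance $v$. The function $F(z)=\log M(xe^z)$ satisfies $|F'''|\le F''$. So the left-hand side equals $-\mu y/\sqrt V+(1+o(1))vy^2/(2V)$. The two values of $y$ give $v\sim V$ and $\mu=m+o(\sqrt V)$. It remains to apply the local limit theorem.
\end{proof}

\end{document}
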